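# Rank rigidity for the Lie algebra of a Calabi–Yau manifold

Claude

*Autonomous unpublished manuscript*

**Table of contents**

Introduction
1. Frames
2. Extremal contractions
3. The second Chern class
4. The abelian factor
5. Threefolds of Jordan type

**Abstract.** The Lefschetz operators of a projective manifold and their duals generate a semisimple Lie algebra over $\mathbb Q$. To each simple factor we attach an integer, its Jordan rank. We prove that on a manifold with $c_1=0$, of any dimension, a factor of Jordan rank at least four which moves the unit class comes from the abelian part of the Beauville–Bogomolov decomposition. For threefolds a simple Jordan algebra of rank three already forces flatness. In particular, no Calabi–Yau threefold of Picard number 27 has a Lie algebra of type $E_7$.

## Introduction

Let $X$ be a connected complex projective manifold of dimension $n$. Every ample class makes the cohomology of $X$ a representation of $\mathfrak{sl}(2)$. Looijenga and Lunts [LL] showed that these representations together generate a graded semisimple Lie algebra $\mathfrak g_{NS}(X)$, defined over $\mathbb Q$. A factor of it is *of Jordan type* if it lives in degrees $-2,0,2$. Its degree two part is then a Jordan algebra.

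They found that abelian varieties give Jordan algebras of every rank, and that hyperkähler manifolds, studied from this angle by [Verbitsky], give those of rank two. Both kinds of manifold have trivial canonical bundle, and in (4.10) of their paper they asked whether a Calabi–Yau threefold might give the exceptional Jordan algebra. Such a threefold has also been sought in physics (see [Günaydin-Kidambi]).

Behind this lies a converse problem: does a Jordan algebra of higher rank in the cohomology force an abelian variety in the geometry? We solve it for manifolds with $c_1=0$ and rank at least four.

Let $\mathfrak s$ be a $\mathbb Q$-simple factor of $\mathfrak g_{NS}(X)$. Over $\mathbb C$ it is a product of, say, $d$ simple Lie algebras. If these are of Jordan type, let $r$ be the rank of the Jordan algebra of any one of them. Otherwise put $r=1$. We call $R:=dr$ the *Jordan rank* of $\mathfrak s$. We say that $\mathfrak s$ is *visible* if it does not annihilate $1\in H^0(X)$. In that case $\mathfrak s_2\cdot 1$ is a nonzero subspace of $\operatorname{NS}(X)\otimes\mathbb Q$.

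By a *Calabi–Yau manifold* we mean a projective manifold whose real first Chern class vanishes. It has a finite étale cover $T\times Y$, with $T$ an abelian variety and $Y$ simply connected [Beauville]. We call it *flat* if $Y$ is a point.

**Theorem A.** *Let $X$ be a Calabi–Yau manifold and $\mathfrak s$ a visible factor of $\mathfrak g_{NS}(X)$ of Jordan rank at least four. Then on $T\times Y$ all classes of $\mathfrak s_2\cdot 1$ are pulled back from $T$. In particular $\pi_1(X)$ is infinite. If $\mathfrak s$ is the only visible factor, then $X$ is flat.*

When $h^{2,0}(X)=0$ the hypothesis involves only the rational cohomology ring. A concrete consequence is that a Calabi–Yau $n$-fold, $n\ge4$, whose intersection form is the norm form of a number field is flat (3.4). Hyperkähler manifolds show that the theorem fails in rank two. In rank three we answer the question of Looijenga and Lunts.

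**Theorem B.** *Let $X$ be a Calabi–Yau threefold. If $\mathfrak g_{NS}(X)$ has a visible factor of Jordan type with $r=3$, then $X$ is flat. There is no Calabi–Yau threefold of Picard number $27$ with $\mathfrak g_{NS}(X)$ of type $E_7$.*

We fall short of a complete converse in two respects. Without the hypothesis $c_1=0$ we only prove that the canonical class is nef (2.5). And beyond Theorem B, Jordan rank three is settled only in the absence of a particular kind of flop, described in (2.6). So $E_7$ is not excluded in dimensions $6,9,\dots$.

The closest earlier result is that of [Cantat-Zeghib], who show that actions of lattices of maximal rank on Kähler manifolds come from tori. Like them, we conclude by showing that an invariant Chern class must vanish. In our situation, however, no group acts on $X$. There is only an arithmetic group acting on its cohomology, and it has no evident reason to respect the ample cone or the Chern classes. We prove that it respects the first, by excluding contractions, and deduce that it respects the second, by a boundedness argument. Boundedness is used in a related way by [Szendrői], and our treatment of threefolds uses the methods of [Wilson].

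The sections are arranged as follows. In section 1 we extract from the Lie algebra a supply of nilpotent divisor classes and an arithmetic group. In section 2 the nilpotent classes give an upper bound for the dimension of an exceptional locus, which conflicts with the lower bound of Ionescu and Wiśniewski. Section 3 proves the last assertion of Theorem A, and section 4 proves the rest. Section 4 is the only place where we use a recent preprint, namely the generalized abundance theorem of [OpenAI]. Section 5 proves Theorem B.

## 1. Frames

**(1.1)** In this section $X$ is any projective manifold. We write $\mathfrak g$ for $\mathfrak g_{NS}(X)$, $N$ for $\operatorname{NS}(X)\otimes\mathbb Q$, and $A$ for the subalgebra of $H^\bullet(X;\mathbb C)$ generated by $N$. Cup product with $a\in N_{\mathbb C}$ is an element $e_a$ of degree two of $\mathfrak g_{\mathbb C}$. The *intersection form* is the polynomial $a\mapsto a^n$ on $N$.

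Let $M$ be the $\mathfrak g_{\mathbb C}$-module generated by $1$. By [LL, (6.2)] it is irreducible and $M\cap H^2(X;\mathbb C)=N_{\mathbb C}$.

We fix a visible factor $\mathfrak s$ and write
$$\mathfrak g=\mathfrak s\times\mathfrak g'',\qquad \mathfrak s_{\mathbb C}=\mathfrak s^{(1)}\times\dots\times\mathfrak s^{(d)}.$$
Put $N'=\mathfrak s_2\cdot1$, $N''=\mathfrak g''_2\cdot 1$ and $N^{(i)}=\mathfrak s^{(i)}_2\cdot 1$.

**(1.2) Lemma.** *We have $N=N'\oplus N''$ and $N'_{\mathbb C}=\bigoplus_i N^{(i)}$. There are integers $m\ge1$ and $n''\ge0$ with $dm+n''=n$ such that $a^{m+1}=0$ for $a\in N^{(i)}$ and $b^{n''+1}=0$ for $b\in N''_{\mathbb C}$. The intersection form is a product*
$$(a_1+\dots+a_d+b)^n=F_1(a_1)\cdots F_d(a_d)F''(b)$$
*of forms of degrees $m,\dots,m,n''$. Finally, $N'$ is a vector space over a totally real field $K$ of degree $d$, whose eigenspaces are the $N^{(i)}$.*

*Proof.* Being irreducible, $M$ is a graded tensor product $M^{(1)}\otimes\dots\otimes M^{(d)}\otimes M''$. The lowest and the highest piece of each factor are lines. The direct sum decompositions are read off from the second lowest piece of $M$. The Galois group permutes the $\mathfrak s^{(i)}$ transitively, so the $M^{(i)}$ have a common depth $m$. Let $n''$ be the depth of $M''$.

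The component of $e_a$ in $\mathfrak s^{(i)}$ commutes with every $e_{a'}$, and sends $1$ to the component $a_i$ of $a$. So it acts on $A$ as multiplication by $a_i$. Thus the powers of $a_i$ can be computed in $M^{(i)}$, and likewise those of $b$ in $M''$. This gives the nilpotency and the product formula.

By the Hodge index theorem, the Hessian of $\log(a^n)$ at an ample class is negative definite on $N_{\mathbb R}$. The $N^{(i)}$ are mutually perpendicular for its complex bilinear extension. Hence complex conjugation cannot interchange two of them. The endomorphisms of $N'$ which are scalar on every $N^{(i)}$ now form the required field. ∎

We put $n':=dm$, so that $n=n'+n''$.

**(1.3)** We recall some facts about a complex simple Lie algebra $\mathfrak l=\mathfrak l_{-2}\oplus\mathfrak l_0\oplus\mathfrak l_2$ of Jordan type, with grading element $h$ (see [LL, §2] and [Faraut-Korányi]). The rank $r$ of the Jordan algebra $\mathfrak l_2$ is $q$ for the three matrix series $A_{2q-1},C_q,D_{2q}$. It is $2$ for the Jordan algebra of a quadratic form, and $3$ for $E_7$.

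Let $L_0$ be the connected subgroup of the adjoint group with Lie algebra $\mathfrak l_0$. It acts irreducibly on $\mathfrak l_2$. A complete system of orthogonal primitive idempotents $u_1,\dots,u_r\in\mathfrak l_2$ extends to commuting $\mathfrak{sl}(2)$-triples $(u_j,h_j,v_j)$. These are conjugate under $L_0$ and satisfy $\sum h_j=h$. The $L_0$-orbit of $\sum u_j$ is dense in $\mathfrak l_2$.

**(1.4)** We now define *frames*, which are certain $R$-tuples $(\alpha_1,\dots,\alpha_R)$ in $N'_{\mathbb C}$.

If $\mathfrak s$ is of Jordan type, choose in each $\mathfrak s^{(i)}$ an $L_0$-translate of $(u_1,\dots,u_r)$ and apply the resulting $dr$ operators to $1$. If it is not, take any element of $N^{(1)}\times\dots\times N^{(d)}$. In both cases the frames form an irreducible variety, and the sums $\sum\alpha_j$ are dense in $N'_{\mathbb C}$.

We also define a connected $\mathbb Q$-group $G\subset \operatorname{GL}(N')$, which we let act trivially on $N''$. Let $S$ be the torus of elements of norm one in $K$. If $\mathfrak s$ is of Jordan type, $G$ is generated by $S$ and the semisimple group integrating $[\mathfrak s_0,\mathfrak s_0]$. Otherwise $G=S$.

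**(1.5) Proposition.** *The number $k:=m/r=n'/R$ is an integer, and the following hold.*

(i) *Every member $\alpha$ of a frame satisfies $\alpha^{k+1}=0$.*

(ii) *Let $\gamma$ be a nonzero rational linear form on $N'$ and $p$ a nonzero polynomial on $N_{\mathbb C}$. Then there are a frame and a $b\in N''_{\mathbb C}$ such that $p(\sum\alpha_j+b)\ne0$ and $\gamma(\alpha_j)\neq0$ for all $j$.*

(iii) *The degree of a nonzero homogeneous $G$-invariant polynomial on $N'$ is divisible by $R$.*

(iv) *The group $G$ preserves the intersection form, and its arithmetic subgroups are Zariski dense.*

*Proof.* (i) By (1.2) we need only treat the Jordan case. The vector $1$ is a lowest weight vector for each triple $(u_j,h_j,v_j)$. The $h_j$ are conjugate and add up to $h$, so each acts on $1$ with eigenvalue $-m/r$. Hence $k$ is an integer and $u_j^{k+1}\cdot1=0$. Since $\mathfrak s_2$ is abelian, $u_j$ commutes with every $e_a$. So it acts on $A$ as multiplication by $u_j\cdot1$.

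(ii) As $\gamma$ is rational, it is nonzero on every $N^{(i)}$. As the frame varies, $\alpha_j$ spans one of these spaces. So each of our conditions defines a nonempty open subset of an irreducible variety.

(iii) Given a frame and complex numbers $t_j$ with $t_1\cdots t_R=1$, we claim that some element of $G(\mathbb C)$ multiplies each $\alpha_j$ by $t_j$. Using $S$, we reduce to the case where the $r$ numbers belonging to any one $N^{(i)}$ have product one. Only the Jordan case is then left. Write these numbers as $e^{2\tau_j}$ with $\sum\tau_j=0$. The $h_j$ being conjugate, $\sum\tau_jh_j$ lies in the derived algebra of $\mathfrak s^{(i)}_0$, and its exponential has the desired effect.

So for an invariant $P$, the expression $P(\sum t_j\alpha_j)$ is a polynomial in $t_1\cdots t_R$. If $P\ne0$, it is nonzero for a general frame.

(iv) The torus $S$ preserves the product in (1.2). Its arithmetic subgroups are dense by Dirichlet's unit theorem.

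Now let $\mathfrak s$ be of Jordan type. The map $u\mapsto u\cdot1$ identifies $\mathfrak s_2^{(i)}$ with $N^{(i)}$, and identifies $F_i$ with $u\mapsto u^m\cdot1$ up to a scalar. So $F_i$ is a relative invariant of degree $rk$, hence a multiple of $\det^k$. In particular $[\mathfrak s_0,\mathfrak s_0]$ preserves it.

Take the component of an ample class as unit element of the real Jordan algebra $N^{(i)}_{\mathbb R}$. The trace form is minus the Hessian of $\log\det$ at the unit, so it is positive definite by the Hodge index theorem. The Jordan algebra is therefore Euclidean. Accordingly the derived algebra of $\mathfrak s_0^{(i)}$, if nonzero, has real form
$$\mathfrak{sl}(r,\mathbb R),\quad \mathfrak{sl}(r,\mathbb C),\quad \mathfrak{sl}(r,\mathbb H),\quad \mathfrak{so}(1,q)\ (q\ge 2)\quad\text{or}\quad \mathfrak e_{6(-26)}.$$
None of these has a compact factor. An arithmetic subgroup of a connected semisimple group without compact factors is Zariski dense [Borel]. ∎

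## 2. Extremal contractions

**(2.1)** Consider an extremal ray of the closed cone of curves of $X$ on which $K_X+\Delta$ is negative, for some klt pair $(X,\Delta)$. It is spanned by a rational class $\gamma$, which we view as a linear form on $N$. There is a contraction $\varphi:X\to\bar X$ of this ray, and $\ker\gamma$ consists of the classes pulled back from $\bar X$ [Kollár-Mori, 3.7].

Let $Z$ be an irreducible component of the union of the contracted curves; $Z=X$ is allowed. By [Kawamata], $Z$ is covered by contracted rational curves. Put
$$w=\dim\varphi(Z),\qquad f=\dim Z-w\ge1.$$

The first estimate is that of [Ionescu] and [Wiśniewski]. We repeat its proof because we need it when $K_X\cdot\gamma=0$.

**(2.2) Lemma.** *There is a contracted rational curve $C$ with $w+2f\ge n-1-K_X\cdot C$.*

*Proof.* Let $x$ be a general point of $Z$. Among the contracted rational curves through $x$, choose one, $C$, of least degree. Let $u:\mathbb P^1\to C$ be its normalization, with $u(0)=x\ne u(\infty)$.

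A component $V$ of $\operatorname{Hom}(\mathbb P^1,X)$ through $u$ has dimension at least $n-K_X\cdot C$. Its curves are contracted and sweep out an irreducible set containing $x$, so they lie in $Z$. Fixing the image of $0$ therefore imposes at most $w+f$ conditions on $V$. The image of $\infty$ then lies in a general fibre of $\varphi|_Z$, so fixing it imposes at most $f$ more.

What remains has dimension at most one at $u$. Otherwise bend and break [Debarre, 3.2] would give a contracted rational curve of smaller degree through $x$. So $\dim V\le w+2f+1$. ∎

The frames give an estimate in the opposite direction.

**(2.3) Lemma.** *If $\gamma$ is nonzero on $N'$, then $w\le n-Rf$.*

*Proof.* The polynomial $p(y)=Z\cdot y^{w+f}$ on $N_{\mathbb C}$ is nonzero, since it is positive on ample classes. Any product of $w+1$ elements of $\ker\gamma$ vanishes on $Z$. Hence $p=\gamma^fg$, with $g$ homogeneous of degree $w$.

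Choose a frame and $b$ as in (1.5-ii), and substitute $y=\sum t_j\alpha_j+sb$. The resulting polynomial $p$ is nonzero. It has degree at most $k$ in each $t_j$ by (1.5-i), and degree at most $n''$ in $s$ by (1.2). Every $t_j$ occurs in $\gamma(y)$, so $g$ has degree at most $k-f$ in each $t_j$. Its total degree is therefore at most $R(k-f)+n''=n-Rf$. ∎

Combining the two lemmas gives:

**(2.4) Proposition.** *If $\gamma$ is nonzero on $N'$, then $(R-2)f\le 1+K_X\cdot C$ for some contracted curve $C$.*

**(2.5) Corollary.** *Let $X$ be a projective manifold for which $\mathfrak g_{NS}(X)$ has only one visible factor. If its Jordan rank is at least three, then $K_X$ is nef.*

*Proof.* Here $N=N'$, and (2.4) excludes every $K_X$-negative extremal ray. ∎

Let $H$ be the connected real Lie group generated by $G(\mathbb R)^\circ$ and the positive scalars on $N'$. It acts trivially on $N''$.

**(2.6) Proposition.** *Let $X$ be a Calabi–Yau manifold. If $R\ge4$, then $H$ preserves the ample cone. If $R=3$, the same holds unless $X$ has an extremal contraction whose exceptional locus has pure codimension two, with each component generically fibred in curves.*

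*Proof.* Let $a$ be ample and $g_t$ a path in $H$ starting at the identity. Suppose that $g_ta$ leaves the ample cone, and let $a^*$ be its first point on the boundary. Elements of $H$ multiply the intersection form by positive numbers. So $a^*$ is nef and big.

Write $a^*$ as the sum of an ample real class and an effective $\mathbb Q$-divisor $E$. By Kleiman's criterion $a^*$ vanishes on some extremal ray $\gamma$, and then $E\cdot\gamma<0$. Thus (2.1) applies with $\Delta=\varepsilon E$. Since $\gamma(a)>0=\gamma(a^*)$ and $a-a^*\in N'_{\mathbb R}$, the form $\gamma$ is nonzero on $N'$.

Now (2.4) gives $(R-2)f\le1$ for every component $Z$. This is impossible for $R\ge4$. For $R=3$ it gives $f=1$, and then $w=n-3$ by (2.2) and (2.3). ∎

## 3. The second Chern class

In this section and the next we assume that *$X$ is a Calabi–Yau manifold, $R\ge3$, and $H$ preserves the ample cone.* We prove the conclusions of Theorem A under these assumptions. By (2.6) they are satisfied whenever $R\ge4$.

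**(3.1) Lemma.** *Let $\Gamma\subset G(\mathbb R)^\circ$ be an arithmetic subgroup of $G$, and $P$ a polynomial on $N'$ with rational coefficients. Suppose that $P$ is bounded on $\Gamma a$ for every $a$ in a Zariski dense subset of $N'$. Then the homogeneous components of $P$ of degree not divisible by $R$ are zero.*

*Proof.* The orbit $\Gamma a$ lies in a lattice, so $P$ has bounded denominators on it. Hence $P$ takes only finitely many values there. As $\Gamma$ is Zariski dense in the connected group $G$, the function $g\mapsto P(ga)$ is constant. So $P$ is invariant, and we apply (1.5-iii) to its components. ∎

**(3.2) Proposition.** *If $a\in N'$ and $b\in N''$ are such that $a+b$ is ample, then $c_2(X)\,a^{n'-2}b^{n''}=0$.*

*Proof.* Let $L$ be an ample line bundle. By [Demailly], $D=2K_X+12n^nL$ is very ample. So $\mathcal E=\Omega^1_X(2D)$ is globally generated, and therefore
$$0\le c_2(\mathcal E)D^{n-2}\le c_1(\mathcal E)^2D^{n-2}.$$
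Here $c_1(\mathcal E)=2nD$ and $c_2(\mathcal E)=c_2(X)+2n(n-1)D^2$. It follows that
$$|c_2(X)L^{n-2}|\le C_nL^n,$$
with $C_n$ depending only on $n$.

Fix $b$, and let $\Gamma$ be as in (3.1). For $g\in\Gamma$ the classes $ga+b$ are ample, have bounded denominators, and all have the same top power. So $P(x)=c_2(X)(x+b)^{n-2}$ is bounded on $\Gamma a$. This holds for every rational $a$ with $a+b$ ample.

Since $R\ge3$ divides $n'$, it does not divide $n'-2$. By (3.1) the component of $P$ of degree $n'-2$ vanishes, and this is the assertion. ∎

We recall from [Yau] that on a Calabi–Yau manifold of dimension $q\ge2$ one has $c_2\,\omega^{q-2}\ge0$ for every Kähler class $\omega$, with equality only if the manifold is flat.

**(3.3) Theorem.** *If $\mathfrak s$ is the only visible factor, then $X$ is flat.*

*Proof.* In this case $N''=0$ and $n'=n$. So (3.2) says that $c_2(X)a^{n-2}=0$ for an ample class $a$. ∎

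**(3.4) Corollary.** *A Calabi–Yau manifold of dimension $n\ge4$ whose intersection form is, up to a scalar, the norm form of a number field is flat.*

*Proof.* There is a basis $\alpha_1,\dots,\alpha_n$ of $N_{\mathbb C}$ in which the form is a multiple of $t_1\cdots t_n$. The Galois group permutes the corresponding lines transitively.

Let $I$ be the space of classes $x\in A\cap H^4$ with $xy^{n-2}=0$ for all $y\in N$. It is defined over $\mathbb Q$ and contains each $\alpha_j^2$. Let $x\in I$ be rational and $a\in N$ ample. The Hodge class $xa^{n-3}$ is orthogonal to $N$, so it vanishes by the hard Lefschetz theorem and the theorem on $(1,1)$-classes. Thus $x$ is primitive of type $(2,2)$, and $x^2a^{n-4}=0$. The Hodge–Riemann relations give $x=0$.

Hence $A=\mathbb C[\alpha_1,\dots,\alpha_n]/(\alpha_1^2,\dots,\alpha_n^2)$. This algebra satisfies the hard Lefschetz theorem, so it is stable under the dual Lefschetz operators and equals $M$. The Lie algebra acts on it through $\mathfrak{sl}(2)^n$. There is thus one visible factor, of Jordan rank $n$, and (2.6) and (3.3) apply. ∎

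## 4. The abelian factor

**(4.1)** We keep the assumptions of section 3 and now suppose that $N''\ne0$.

The generalized abundance theorem [OpenAI] reads as follows. Let $(X,\Delta)$ be a projective klt $\mathbb Q$-pair in characteristic zero with $K_X+\Delta$ pseudoeffective, and let $L$ be a nef $\mathbb Q$-Cartier divisor. If $K_X+\Delta+L$ is nef, then it is numerically equivalent to a semiample divisor. We use only its consequence that *a nef rational class on a Calabi–Yau manifold is numerically semiample.*

Let $U\subset N'_{\mathbb R}$ be the projection of the ample cone. If $a+b$ is ample, then so is $ta+b$ for all $t>0$, and hence $a$ and $b$ are nef. Their numerical dimensions are $n'$ and $n''$ by (1.2). As $U$ is open and consists of nef classes, a curve on which one element of $U$ vanishes is annihilated by all of $N'$.

So all rational classes in $U$ define the same fibration $\pi:X\to B$, with $B$ normal and projective of dimension $n'$. By taking multiples of a basis contained in $U$, we find a lattice $\Lambda$ spanning $N'$ whose elements are classes of line bundles pulled back from $B$. Let $\Gamma\subset G(\mathbb R)^\circ$ be an arithmetic subgroup preserving $\Lambda$.

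Let $\mathcal F\subset T_X$ be the saturated subsheaf tangent to the general fibres of $\pi$.

**(4.2) Proposition.** *For every rational ample class, $\mathcal F$ is a parallel subbundle with respect to the Ricci-flat metric in that class.*

*Proof.* Put $\mathcal L=\det(T_X/\mathcal F)^*$. This is a saturated invertible subsheaf of $\Omega_X^{n'}$, with first Chern class $\ell=c_1(\mathcal F)$. Fix the component $b\in N''$ of a rational ample class, and define a polynomial on $N'$ by
$$P(a)=\ell\,a^{n'-1}b^{n''}.$$
The $a\in\Lambda$ with $a+b$ ample are the lattice points of a nonempty open $\Gamma$-invariant cone. We bound $P$ at such a point from both sides.

The class $a^{n'}$ is a multiple of a general fibre of $\pi$, and $\mathcal L$ is trivial on that fibre. So $\ell\,a^{n'}b^{n''-1}=0$, and therefore
$$\ell\,(a+b)^{n-1}=\binom{n-1}{n''}P(a).\tag{$*$}$$
The tangent bundle carries a Hermite–Einstein metric for the class $a+b$, so it is semistable of degree zero. This gives $P(a)\le0$.

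Next write $a=c_1(\pi^*L)$, with $L$ nef and big on $B$. On a resolution $\tilde B$ of $B$, Kawamata–Viehweg vanishing shows that $h^0(K_{\tilde B}+jL)$ is a polynomial of degree $n'$ in $j\ge1$. So it is nonzero for some $j\le n'+1$. A nonzero section pulls back to a section of $\Omega_X^{n'}\otimes\pi^*L^j$, first outside codimension two and then everywhere. It lies in $\mathcal L\otimes\pi^*L^j$, because $\mathcal L$ is saturated. Thus $\ell+ja$ is effective, and
$$P(a)\ge-(n'+1)\,a^{n'}b^{n''}.$$

The right hand side is constant on $\Gamma$-orbits. So (3.1) applies, and $P=0$ because $R$ does not divide $n'-1$. By $(*)$, $\mathcal F$ has degree zero. A saturated subsheaf of degree zero in a Hermite–Einstein bundle of degree zero is a parallel subbundle [Kobayashi, Ch. V, §8]. ∎

**(4.3)** *Proof of Theorem A.* Fix a rational ample class $a+b$. Pass to a finite étale cover $\tilde X=T\times\prod X_j$, with each $X_j$ simply connected and of irreducible holonomy. The pullback of $\mathcal F$ is parallel. So it is the sum of a subbundle of the tangent bundle of $T$ and of the tangent bundles of some of the $X_j$.

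Let $V$ be the product of the remaining $X_j$, and write $\tilde X=W\times V$. It suffices to show that $V$ is a point. For then $\pi$ contracts a general slice of each $X_j$, so that $N'$ restricts to zero on $\prod X_j$ and is pulled back from $T$.

Suppose that $v=\dim V>0$. Since $H^1(V)=0$, we have decompositions into nef classes $a=a_W+a_V$ and $b=b_W+b_V$. Numerical dimensions add on a product, so
$$\nu(a_W)+\nu(b_W)+\nu(a_V)+\nu(b_V)=n.$$
The first two terms add up to at least $\dim W$, since $a_W+b_W$ is ample. The map $\pi$ is generically finite on a general slice of $V$, so $\nu(a_V)=v$. Hence $b_V=0$ and $a_V$ is ample.

We have $c_2(\tilde X)=c_2(V)+c_2(W)$. The contribution of $c_2(V)$ to $c_2(\tilde X)a^{n'-2}b^{n''}$ is a positive multiple of $c_2(V)a_V^{v-2}$. This is positive, because $V$ is not flat.

The contribution of $c_2(W)$ is zero if $n'-v<2$. Otherwise it is a positive multiple of the coefficient of $t^{n''}$ in
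$$c_2(W)(a_W+tb_W)^{\dim W-2}.$$
This polynomial has degree at most $n''$ and is nonnegative for $t>0$, so that coefficient is nonnegative.

The total is thus positive, which contradicts (3.2). Together with (3.3), this proves Theorem A. ∎

## 5. Threefolds of Jordan type

**(5.1)** Let $X$ be a Calabi–Yau threefold with a visible factor of Jordan type and $r=3$. Then $d=k=1$ and $N''=0$. By the proof of (1.5), $N_{\mathbb R}$ is a simple Euclidean Jordan algebra with an ample class $e$ as unit, and $y^3$ is a positive multiple of $\det y$.

Let $\Omega$ be the open positive cone of this algebra. We show that it is the ample cone. Here (2.4) does not exclude flops, and a global argument is needed.

**(5.2) Lemma.** *Every prime divisor $E$ lies in $\bar\Omega$. Consequently all big classes lie in $\Omega$, and $Ea^2>0$ for $a\in\Omega$.*

*Proof.* Write $E=\sum\lambda_j\epsilon_j$, with $\epsilon_1,\epsilon_2,\epsilon_3$ orthogonal primitive idempotents. Take $x\neq0$ in the Peirce space of $\epsilon_2$ and $\epsilon_3$. With a suitably normalized length,
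$$\det\Big(\sum t_j\epsilon_j+x\Big)=t_1\big(t_2t_3-|x|^2\big).$$
So $Eex=0$, and $Ex^2$ has the sign of $-\lambda_1$. Moreover $Ee^2>0$. By the Hodge index theorem on a resolution of $E$, the form $y\mapsto Ey^2$ is not positive definite on any plane. Hence $\lambda_1\ge0$, and likewise $\lambda_2,\lambda_3\ge0$.

Finally, $Ea^2$ is a positive multiple of $\det(a)\operatorname{tr}(a^{-1}E)$, which is positive for $a\in\Omega$. ∎

**(5.3)** We identify divisor classes across flops. A flop of the ray $\gamma$ changes the cubic form by $-\mu\gamma^3$, with $\mu>0$ (compare [Wilson, §1]).

Indeed, products with a class of $\ker\gamma$ are unchanged, so the difference is a multiple of $\gamma^3$. To find its sign, take $D$ with $\gamma(D)<0$. Let $P$ and $Q$ be the pullbacks of $D$ and of its transform to the normalized graph of the flop. By the negativity lemma $F=P-Q$ is a nonzero effective divisor. Each of its components is finite over the product of a flopping curve and a flopped curve. Hence $P^3-Q^3=FPQ<0$.

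For an effective $\mathbb Q$-divisor $D$ we can run the minimal model program of $(X,\varepsilon D)$, starting with any $D$-negative extremal ray. After finitely many flops either $D$ is nef or a divisorial contraction occurs [Kollár-Mori, Ch. 6]. At that stage the cubic form is
$$y^3-\sum_j\mu_j\gamma_j(y)^3,\qquad \mu_j>0,\quad\gamma_j(D)<0.\tag{$**$}$$

**(5.4) Lemma.** *No model obtained from $X$ by flops has an extremal divisorial contraction.*

*Proof.* First run the program for a prime divisor $E$, and suppose that it reaches a divisorial contraction. The contracted divisor must be $E$. Let $a$ be the pullback of an ample class from the target. It is big, so it lies in $\Omega$. On the last model $Ea^2$ vanishes, whereas by $(**)$ and (5.2) it equals
$$(Ea^2)_X-\sum_j\mu_j\gamma_j(E)\gamma_j(a)^2>0.$$

So every prime divisor becomes nef after flops, and hence lies in the closed movable cone. An exceptional divisor of an extremal contraction cannot lie in that cone, since it is negative on a family of curves covering it. ∎

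**(5.5) Proposition.** *The ample cone of $X$ is $\Omega$.*

*Proof.* By (5.4) every effective $\mathbb Q$-divisor $D$ becomes nef after flops. Flops preserve the volume, so $(**)$ gives
$$\operatorname{vol}(D)=D^3+\sum_j\mu_j|\gamma_j(D)|^3\ge D^3.$$
The volume is continuous and vanishes on the boundary of the big cone. This boundary therefore misses $\Omega$. In view of (5.2), the big cone equals $\Omega$.

If the ample cone were smaller, there would be a class in $\Omega$ which is nef but not ample. As in (2.6), it would vanish on a contractible ray $\gamma$. By (5.4) this is a flopping ray, with constant $\mu$, say. The form $\gamma$ vanishes at an interior point of $\Omega$, so it is negative at some point $D_0$ of the boundary.

For rational $D\in\Omega$ near $D_0$, we start the program with this flop and find $\operatorname{vol}(D)\ge\mu|\gamma(D)|^3$. In the limit $\operatorname{vol}(D_0)>0$, which is a contradiction. ∎

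**(5.6)** *Proof of Theorem B.* The group $H$ preserves $\Omega$. So by (5.5) the assumptions of section 3 hold, and $X$ is flat by (3.3). In particular its Picard number is at most $9$.

Now suppose that a Calabi–Yau threefold has Picard number $27$ and that $\mathfrak g$ is of type $E_7$. Then $M$ has graded pieces of dimensions $1,27,27,1$, so it is the minuscule representation. The stabilizer $\mathfrak p$ of the line $\mathbb C\cdot1$ is the parabolic subalgebra with Levi factor of type $E_6$.

The quotient $\mathfrak g_{\mathbb C}/\mathfrak p$ has dimension $27$, and $N_{\mathbb C}$ embeds in it. So it is concentrated in degree two. Its roots span the root space, so the grading of $\mathfrak g$ is the one of Jordan type, with $r=3$. This contradicts the bound on the Picard number. ∎
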